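\documentclass[aps,prl,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\cN}{\mathcal N}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ran}{\operatorname{ran}}

\begin{document}

\title{Moore--Read States and Their Spectral Gap from Two-Body Interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Moore--Read state is the ground state of a three-body Hamiltonian, whose
spectral gap was recently established for bosons. We prove that two-body forces
suffice. A spin-1 XY model with exponentially decaying couplings, and the
two-channel model of rotating bosons near a Feshbach resonance, have exact
Moore--Read ground states and a gap that is uniform in the area and in the
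particle number. For spin-polarized electrons we construct radial pair
potentials such that, for each particle number, the rescaled Schr\"odinger
operator converges in the norm-resolvent sense to the fermionic Moore--Read
Hamiltonian.
\end{abstract}

\maketitle

The simplest candidate for a non-Abelian quantum Hall liquid is the Pfaffian
wavefunction of Moore and Read~\cite{MR},
\begin{equation}\label{eq:Pf}
 \operatorname{Pf}\Big(\frac1{z_i-z_j}\Big)\prod_{i<j}(z_i-z_j)^q ,
\end{equation}
which describes bosons at filling $1$ for $q=1$ and electrons at filling $1/2$
for $q=2$. Its parent Hamiltonian lets two particles meet freely and repels a
third~\cite{GWW,RR}. Electrons, atoms and spins, however, interact mainly in
pairs. The evidence that pair forces can sustain a gapped Pfaffian liquid has
been numerical~\cite{Morf}.

The rigorous theory has advanced quickly. Bachmann, Schraven, Shapiro and
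Warzel~\cite{BSSW} obtained the Hall conductance of Laughlin states on thin
cylinders from an index, and named wider geometries and other fractional states
as the next problems. The Laughlin gap at filling $1/3$ has since been proved in
two dimensions~\cite{OpenAI,SK} and transferred to weakly deformed
bands~\cite{LZ}. Most recently, Seidel and Tang~\cite{ST} proved the gap of the
bosonic three-body Hamiltonian.

In this Letter we remove the three-body force, for spins, for cold atoms and for
electrons. In the first two settings we prove a gap in the two-dimensional
thermodynamic limit. To our knowledge these are the first such gaps for a
non-Abelian quantum Hall state with two-body interactions. (The two-spin models
of Refs.~\cite{Kitaev} have Ising anyons but no conserved $U(1)$ charge.) For
electrons we show that Landau-level mixing by a suitable pair potential produces
the Moore--Read Hamiltonian, with all other pseudopotentials vanishing in the
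limit.

\paragraph{The three-body model.}
We work on a sphere of area $F+1$ pierced by $F$ flux quanta, with distance
$d(x,y)$ and area element $\mathrm dx$. The lowest Landau level (LLL) is
$\fh_F=\operatorname{Sym}^F\mathbb C^2$. Its coherent states are
$k_x=\xi_x^{\otimes F}$, where $\xi_x$ is a unit spinor representing $x$, and
the wavefunction of $u\in\fh_F$ is $u(x)=\langle k_x,u\rangle$. Let
$K(x,y)=\langle k_x,k_y\rangle$ and let $\Pi_r$ project $\fh_F^{\otimes r}$ onto
$\fh_{rF}$. Then
\begin{equation}\label{eq:frame}
 \int|k_x^{\otimes r}\rangle\langle k_x^{\otimes r}|\dd x
 =\frac{F+1}{rF+1}\,\Pi_r,\qquad
 \int|K(x,y)|\dd y=\frac{2(F+1)}{F+2}\le2 .
\end{equation}
Let $\psi(x)=a(k_x)$ annihilate a boson in the state $k_x$, so that
$[\psi(x),\psi(y)^*]=K(x,y)$. The parent Hamiltonian on Fock space is
\begin{equation*}
 M=\int\psi(x)^{*3}\,\psi(x)^3\dd x
  =\frac{6(F+1)}{3F+1}\sum_{\text{triples}}\Pi_3 .
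\end{equation*}
Its kernel $\cZ$ consists of the symmetric wavefunctions that vanish when three
particles coincide, namely the Pfaffian and all its quasihole states. For even
$F$, it contains no state with more than $F+2$ particles, and its only state with
$F+2$ particles is the spherical version of~\eqref{eq:Pf} with $q=1$~\cite{RR}.

Our one quantitative input is the computer-assisted theorem of Seidel and
Tang~\cite{ST}: \emph{there is $F_0$ such that, for all $F\ge F_0$ and all
particle numbers, $\sum_{\rm triples}\Pi_3$ has no spectrum in $(0,2/15)$.} Thus
\begin{equation}\label{eq:ST}
 M^2\ge\tfrac4{15}\,M .
\end{equation}
We assume $F\ge\max(F_0,2)$ throughout. The letters $C,c$ denote positive
constants, which in the spherical models are absolute.

\paragraph{Spins, atoms and electrons.}
Divide the sphere into cells of equal area $\phi$ and diameter at most $\rho$;
one can take $\rho\le C\sqrt\phi$ whenever $(F+1)/\phi$ is an
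integer~\cite{Leopardi}. Let $\Lambda$ contain one point from each cell, so that
$\phi$ is essentially the flux per site. Let $P$ be the orthogonal projection of
$\ell^2(\Lambda)$ onto the restrictions of LLL wavefunctions. We put a spin $1$
on each site and consider the XY model
\begin{equation}\label{eq:XY}
 H_{\rm XY}=\frac12\sum_{x,y\in\Lambda}(\delta_{xy}-P_{xy})\,S_x^+S_y^- .
\end{equation}
It conserves the charge $N=\sum_xn_x$, where $n_x=S_x^z+1$.

\begin{theorem}\label{thm:spin}
There are $\rho_0,c,C>0$ such that for $\rho\le\rho_0$ the couplings satisfy
$|P_{xy}|\le C\phi\,e^{-d(x,y)}$, and $H_{\rm XY}$ has no spectrum in
$(0,c\phi^2)$. Its zero modes $\Psi$ correspond bijectively to the states
$\Phi\in\cZ$ through
\begin{equation}\label{eq:ampl}
 \langle (n_x)_{x\in\Lambda}|\Psi\rangle=\Phi(x_1,\dots,x_N),
\end{equation}
where each site $x$ is listed $n_x$ times.
\end{theorem}

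Hopping matrices whose zero modes are sampled LLL wavefunctions go back to Kapit
and Mueller, and were combined with three-body constraints in Refs.~\cite{KM}.
Spin-1 Pfaffian states, and long-range multi-spin parent Hamiltonians for them,
appear in Refs.~\cite{GT}. The new assertion is the gap. It holds in every charge
sector and does not depend on $F$.

For the second model, add bosonic molecules of charge $2$ in $\fh_{2F}$, and let
$m(x)$ annihilate a molecule in the state $k_x^{\otimes2}$. The two-channel
Hamiltonian is
\begin{equation}\label{eq:2ch}
 H_{\rm 2ch}=\int\Big[\delta\,m^*m-\delta\lambda\,(m^*\psi^2+\psi^{*2}m)
 +\delta\lambda^2\,\psi^{*2}\psi^2+g\,\psi^*m^*m\psi+g'm^{*2}m^2\Big]\dd x .
\end{equation}
Here $\delta$ is the detuning, and the direct repulsion of two atoms cancels the
attraction mediated by the molecule. Cooper~\cite{Cooper} discovered that this
model has exact ground states of Moore--Read type.

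\begin{theorem}\label{thm:atoms}
There are $\lambda_0,c>0$ such that for $0<\lambda\le\lambda_0$, all
$\delta,g>0$ and all $g'\ge0$, the operator $H_{\rm 2ch}$ is nonnegative and has
no spectrum in $(0,c\lambda^4\min\{\delta,g\})$. Its kernel is
\begin{equation*}
 \exp\Big(\lambda\,\frac{2F+1}{F+1}\int m^*\psi^2\dd x\Big)\,\cZ .
\end{equation*}
\end{theorem}

For even $F$, both models therefore have a unique ground state at charge $F+2$,
a neutral gap above it, and a gap to adding a particle. The incompressible charge
grows by two when the flux grows by two, which is the St\v reda value
$2\pi\sigma_{\rm H}=1$. At smaller charge, the same gap isolates the whole space
of quasihole states.

For electrons we use the plane and keep all Landau levels. Let $\cN_j$ be the
Landau Hamiltonian of particle $j$, normalized to have spectrum $\{0,1,2,\dots\}$
and LLL wavefunctions $f(z)e^{-|z|^2/2}$ with $f$ entire. On antisymmetric
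functions of $N$ coordinates, consider the Schr\"odinger operator
\begin{equation*}
 H_a=\sum_j\cN_j+\sum_{i<j}v_a\big(\tfrac12|z_i-z_j|^2\big).
\end{equation*}
Let $P_0$ project all particles onto the LLL. The fermionic Moore--Read
Hamiltonian $H_{\rm MR}$ acts on $\ran P_0$. It is the sum, over triples, of the
projection onto their lowest possible relative angular momentum, which is
$3$~\cite{RR}.

\begin{theorem}\label{thm:electrons}
There are real smooth functions $v_a$, supported in $(0,a)$ and independent of
$N$, such that for every $N$
\begin{equation*}
 \lim_{a\to0}\Big\|\big(a^{-20}H_a+1\big)^{-1}
 -\big(\tfrac83H_{\rm MR}+1\big)^{-1}P_0\Big\|=0 .
\end{equation*}
\end{theorem}

For even $N$, the Pfaffian~\eqref{eq:Pf} with $q=2$ is the only zero mode of
$H_{\rm MR}$ with angular momentum $N(2N-3)/2$~\cite{RR}. The ground state of
$H_a$ in this sector is thus unique for small $a$ and converges to the Pfaffian.
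Seiringer and Yngvason~\cite{SY} derived Haldane's two-body pseudopotentials from
short-range potentials in a similar sense. It is well known that Landau-level
mixing generates three-body terms~\cite{mixing}, and that three-body forces can
dominate once two-body scattering is tuned away~\cite{Petrov}. The point of
Theorem~\ref{thm:electrons} is that a local radial potential can generate exactly
one of these terms, with a repulsive sign. The exponent $20$ is chosen for
convenience, and the proof does not use~\eqref{eq:ST}.

We first prove a general statement on the transfer of gaps. It yields
Theorems~\ref{thm:spin} and~\ref{thm:atoms}, and Theorem~\ref{thm:electrons} is
proved last.

\paragraph{Dressing with auxiliary bosons.}
The zero modes of~\eqref{eq:XY} and~\eqref{eq:2ch} are images of $\cZ$ under maps
that can distort norms exponentially in $N$, so a direct comparison of states
gives no uniform bound. We instead estimate squares of Hamiltonians, as in
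Refs.~\cite{Knabe,OpenAI,SK,ST}. All Hamiltonians on the sphere preserve
finite-dimensional charge sectors, and all inequalities are understood sector by
sector.

\begin{lemma}\label{lem:comm}
Let $h(y)=\|(1+M)^{1/2}\psi(y)^3\Psi\|$. Then $\int h^2\dd y\le C\|M\Psi\|^2$, and
\begin{equation}\label{eq:comm}
 \|[\psi(x)^r,M]\Psi\|\le C\int|K(x,y)|\,h(y)\dd y,\qquad r=1,2 .
\end{equation}
\end{lemma}

\begin{proof}
Since $|k_x^{\otimes3}\rangle\langle k_x^{\otimes3}|\le\Pi_3$, the occupation
number $n=\psi(x)^*\psi(x)$ obeys
\begin{equation}\label{eq:occ}
 n(n-1)(n-2)=\psi(x)^{*3}\psi(x)^3\le3M .
\end{equation}
Put $\Phi_x=\psi(x)^3\Psi$ and $I=\int\langle\Phi_x,M\Phi_x\rangle\dd x$. Normal
ordering gives, with $K=K(x,y)$,
\begin{equation*}
 \|M\Psi\|^2=I+\iint\big\langle\Phi_x,\big[9K\psi(y)^{*2}\psi(x)^2
 +18K^2\psi(y)^*\psi(x)+6K^3\big]\Phi_y\big\rangle\dd x\dd y .
\end{equation*}
For $j\le2$ and any $\eta>0$, \eqref{eq:occ} implies
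$\psi^{*j}\psi^j\le\eta M+C_\eta$ at every point. By the Cauchy--Schwarz
inequality and~\eqref{eq:frame}, the double integral has modulus at most
$66\,(\eta I+C_\eta\langle\Psi,M\Psi\rangle)$. Taking $\eta=1/132$ and
using~\eqref{eq:ST}, we obtain
$\int h^2=I+\langle\Psi,M\Psi\rangle\le C\|M\Psi\|^2$.

Next, let $A$ be a product of at most three factors $\psi(x_i)$ or
$\psi(x_i)^*$, at arbitrary points. In antinormal order, $A^*A$ is a polynomial
of degree at most six with bounded coefficients, because $|K|\le1$. The
expectation of an antinormally ordered polynomial is the integral of its symbol
against a positive measure, the Husimi measure of the state. We may therefore
bound the symbol pointwise by $C(1+\sum_i|\alpha_i|^6)$, where $\alpha_i$ is the
symbol of $\psi(x_i)$. This gives
\begin{equation*}
 A^*A\le C\Big(1+\sum_i\psi(x_i)^3\psi(x_i)^{*3}\Big)\le C(1+M)
\end{equation*}
by~\eqref{eq:occ}. Now~\eqref{eq:comm} follows from
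\begin{equation*}
 [\psi(x),M]=3\!\int\! K\psi(y)^{*2}\psi(y)^3\dd y,\qquad
 [\psi(x)^2,M]=6\!\int\!\big[K\psi(y)^{*2}\psi(x)+K^2\psi(y)^*\big]\psi(y)^3\dd y .
 \qedhere
\end{equation*}
\end{proof}

We also need an identity for polynomials $D_i$ of degree at most two in
orthonormal bosonic annihilators; compare Ref.~\cite{SK} for fermions. Let
$\partial_k$ be the formal derivative in the $k$th annihilator and $\Omega$ the
vacuum. If $D_i^{(2)}$ is the quadratic part of $D_i$, set
$\Gamma_{ij}=\langle\Omega,D_i^{(2)}D_j^{(2)*}\Omega\rangle$. Wick's theorem gives
\begin{equation*}
 [D_i,D_j^*]=\sum_k(\partial_kD_j)^*\partial_kD_i+\Gamma_{ij}
 =\sum_k\partial_kD_i\,(\partial_kD_j)^*-\Gamma_{ij}.
\end{equation*}
Consequently $L=\sum_iD_i^*D_i$ satisfies
\begin{equation}\label{eq:square}
 \|L\Psi\|^2\ge\sum_i\langle D_i\Psi,LD_i\Psi\rangle
 +\sum_k\Big\|\sum_i(\partial_kD_i)^*D_i\Psi\Big\|^2
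 -\|\Gamma\|\,\langle\Psi,L\Psi\rangle .
\end{equation}
The same holds if the sum over $i$ is an integral.

We now add two kinds of auxiliary bosons, with finite-dimensional one-particle
spaces $\fk_1$ and $\fk_2$ and with charges $1$ and $2$. For the first kind, fix
a linear map $T:\fh_F\to\fk_1$ and set $b_e=a(e)-a(T^*e)$, with $e$ in an
orthonormal basis of $\fk_1$. For the second, fix a finite measure $\mu$ on the
sphere, and let $\fk_2\subset L^2(\mu)$ contain the wavefunctions of $\fh_{2F}$.
With an orthonormal basis $f_i$ of $\fk_2$ and its annihilators $m_i$, set
$m(x)=\sum_if_i(x)m_i$ and $b(x)=m(x)-\lambda\psi(x)^2$. The dressed Hamiltonian
is
\begin{equation*}
 \widetilde M=M+L,\qquad L=\sum_eb_e^*b_e+\int b(x)^*b(x)\dd\mu(x).
\end{equation*}
The use of auxiliary particles to absorb a change of the one-particle norm, which
is the role of $T$, follows Liu and Zhu~\cite{LZ}.

Expanding $b(x)$ in the basis $f_i$, we can write $L=\sum_ib_i^*b_i$ with
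$b_i=m_i-O_i$. Here $m_i$ now runs over all auxiliary modes of both kinds, and
$O_i$ is linear or quadratic in $\psi$. The operator $S=\sum_im_i^*O_i$ commutes
with $\psi$, and $b_i=e^Sm_ie^{-S}$. Hence
\begin{equation}\label{eq:kernel}
 \ker\widetilde M=e^S\cZ .
\end{equation}

\begin{proposition}\label{prop}
There is $s_0>0$ such that $\widetilde M^2\ge\frac2{15}\widetilde M$ whenever
\begin{equation*}
 s:=\|T\|^2+\lambda^2\sup_y\int|K(x,y)|\dd\mu(x)\le s_0 .
\end{equation*}
\end{proposition}

\begin{proof}
Apply~\eqref{eq:square} to the $b_i$. The derivatives in the auxiliary modes
contribute exactly $\langle\Psi,L\Psi\rangle$. The matrix $\Gamma$ represents the
kernel $2\lambda^2K(x,y)^2$ on $L^2(\mu)$, so $\|\Gamma\|\le2s$ by Schur's test.
Thus $L^2\ge(1-2s)L$. Lemma~\ref{lem:comm} and Schur's test also give
\begin{equation*}
 \sum_i\|[b_i,M]\Psi\|^2
 \le\|T\|^2\!\int\|[\psi(x),M]\Psi\|^2\dd x
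 +\lambda^2\!\int\|[\psi(x)^2,M]\Psi\|^2\dd\mu
 \le Cs\,\|M\Psi\|^2 .
\end{equation*}
In the identity
$\langle L\Psi,M\Psi\rangle=\sum_i\langle b_i\Psi,Mb_i\Psi\rangle
+\sum_i\langle b_i\Psi,[b_i,M]\Psi\rangle$, the first sum is nonnegative. Choose
$s_0\le1/4$ with $Cs_0\le1/8$. Writing $\ell=\langle\Psi,L\Psi\rangle$, we find
\begin{equation*}
 \|\widetilde M\Psi\|^2\ge\|M\Psi\|^2+\tfrac12\ell-2\sqrt{\ell/8}\,\|M\Psi\|
 \ge\tfrac12\|M\Psi\|^2+\tfrac14\ell .
\end{equation*}
The claim follows from~\eqref{eq:ST}.
\end{proof}

\paragraph{The gap of the spin model.}
We prove Theorem~\ref{thm:spin}, starting with the one-particle estimates. Let
$R$ be the radius of the sphere and $\alpha=d(x,z)/2R$, so that
$|K(z,x)|=\cos^F\alpha$. If $x$ moves at unit speed and $\xi_x$ is parallel
transported, then $|\dot K|=F\cos^{F-1}\alpha\,\sin\alpha/2R$. Both quantities are
at most $Ce^{-cd(x,z)^2}$. For $r=1,3$ define, on $\fh_{rF}$,
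\begin{equation*}
 G_r=\phi\,\frac{rF+1}{F+1}\sum_{x\in\Lambda}
 |k_x^{\otimes r}\rangle\langle k_x^{\otimes r}| .
\end{equation*}
The function $x\mapsto K(z,x)^rK(x,z')^r$ does not depend on the phase of
$\xi_x$. Comparing its Riemann sum with its integral cell by cell, we get for
$\rho\le1$
\begin{equation}\label{eq:sample}
 |\langle k_z^{\otimes r},(G_r-1)k_{z'}^{\otimes r}\rangle|
 \le C\rho\,e^{-cd(z,z')^2},\qquad \|G_r-1\|\le C\rho ,
\end{equation}
where the second bound is Schur's test. By repeated convolution, the kernel of
$(1-G_1)^j$ is bounded by $(C\rho)^je^{-d(z,z')}$ for $j\ge1$. Since
$P_{xy}=\phi\langle k_x,G_1^{-1}k_y\rangle$, the Neumann series shows for small
$\rho$ that $|P_{xy}|\le C\phi e^{-d(x,y)}$ and $\sum_y|P_{xy}|\le C$.

Put $\sigma_x=S_x^-/\sqrt2$, $p_x=\sum_yP_{xy}\sigma_y$ and $q_x=\sigma_x-p_x$.
These operators commute with one another, their norms are at most $C$, and
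$H_{\rm XY}=\sum_xq_x^*q_x$.

We embed the spins isometrically into a bosonic Fock space in two steps. First,
give each site an atom mode $a_x$ and a molecule mode $m_x$, and map the states
$|n_x\rangle$ by
\begin{equation*}
 \iota|0\rangle=|0,0\rangle,\qquad \iota|1\rangle=|1,0\rangle,\qquad
 \iota|2\rangle=\tfrac1{\sqrt2}\big(|2,0\rangle+|0,1\rangle\big).
\end{equation*}
Then $a_x\iota=\iota\sigma_x$ and $m_x\iota=\iota\sigma_x^2/\sqrt2$. By the
argument for~\eqref{eq:kernel}, $\ran\iota$ is exactly the joint kernel of all
$a_x^3$ and $m_x-a_x^2/\sqrt2$.

Second, let $w=\phi/\min\operatorname{spec}G_1$, which is comparable to $\phi$,
and define $E:\fh_F\to\ell^2(\Lambda)$ by $(Eu)(x)=\sqrt w\,u(x)$. Then
$E^*E=1+T_0^2$ with $T_0\ge0$ and $\|T_0\|^2\le C\rho$. With
$\fk_1=\fh_F\oplus\ker P$, the map
\begin{equation*}
 V:\ell^2(\Lambda)\to\fh_F\oplus\fk_1,\qquad
 V(Eu+u')=u\oplus(T_0u\oplus u')\quad(u'\in\ker P)
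\end{equation*}
is an isometry. Let $J$ be $\iota$ followed by the second quantization of $V$ on
the atoms.

We use Proposition~\ref{prop} with $Tu=T_0u\oplus0$, counting measure $\mu$ on
$\Lambda$, $\fk_2=\ell^2(\Lambda)$ and $\lambda=w/\sqrt2$. It applies for small
$\rho$, because $s\le C\rho+C\phi$ and $\phi\le C\rho^2$. From the definition of
$V$,
\begin{equation*}
 \sqrt w\,\psi(x)J=Jp_x,\qquad
 b(x)J=\tfrac1{\sqrt2}J(\sigma_x+p_x)q_x,\qquad
 \sum_e\|b_eJ\Psi\|^2=\langle\Psi,H_{\rm XY}\Psi\rangle .
\end{equation*}
In the last sum only $e\in\ker P$ contributes: the other $b_e$ are the
annihilators of vectors spanning $(\ran V)^\perp$. By~\eqref{eq:sample} with
$r=3$ we have $M\le2\phi\sum_{x\in\Lambda}\psi(x)^{*3}\psi(x)^3$. Moreover
$\sigma_x^3=0$ implies $p_x^3=-(\sigma_x^2+\sigma_xp_x+p_x^2)q_x$. Altogether,
\begin{equation}\label{eq:compare}
 H_{\rm XY}\le J^*\widetilde MJ\le C\phi^{-2}H_{\rm XY}.
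\end{equation}

It remains to check that $\ker\widetilde M\subset\ran J$. A zero mode of
$\widetilde M$ has no particles in $(\ran V)^\perp$, so it comes from a state of
lattice atoms and molecules. That state is annihilated by $a_x-(Pa)_x$, by
$(Pa)_x^3$ and by $m_x-(Pa)_x^2/\sqrt2$. Annihilators commute, so we may replace
$Pa$ by $a$ in the last two conditions. The state therefore lies in $\ran\iota$.

With~\eqref{eq:compare} this shows $\ker\widetilde M=J\ker H_{\rm XY}$. If $\Psi$
is a unit vector orthogonal to $\ker H_{\rm XY}$, then $J\Psi$ is orthogonal to
$\ker\widetilde M$, and
$2/15\le C\phi^{-2}\langle\Psi,H_{\rm XY}\Psi\rangle$. This is the gap. Finally,
if $\Psi$ is a zero mode of charge $N$, then $J\Psi=e^S\Phi$ with $\Phi\in\cZ$
by~\eqref{eq:kernel}, and
\begin{equation*}
 \langle(n_x)|\Psi\rangle=\langle0|\sigma_{x_1}\cdots\sigma_{x_N}|\Psi\rangle
 =w^{N/2}\langle\Omega,\psi(x_1)\cdots\psi(x_N)\Phi\rangle .
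\end{equation*}
Up to normalization this is~\eqref{eq:ampl}, and Theorem~\ref{thm:spin} is proved.

\paragraph{The gap of the two-channel model.}
For Theorem~\ref{thm:atoms}, take $\fk_1=0$,
$\mathrm d\mu=\frac{2F+1}{F+1}\mathrm dx$ and $\fk_2=\fh_{2F}$. Then
$s\le4\lambda^2$, and Proposition~\ref{prop} applies for small $\lambda\le1$.
Write $\chi=\psi m$ and
\begin{equation*}
 H'=\int(b^*b+\chi^*\chi)\dd x .
\end{equation*}
The integrand of~\eqref{eq:2ch} is $\delta\,b^*b+g\,\chi^*\chi+g'm^{*2}m^2$, and
$m^2=mb+\lambda\psi\chi$. So $H_{\rm 2ch}\ge\min\{\delta,g\}H'$, the two operators
have the same kernel, and it suffices to treat $H'$. The identity
\begin{equation}\label{eq:cube}
 \lambda\psi^3=\chi-\psi b
\end{equation}
shows that $\ker H'=\ker\widetilde M$, which is given by~\eqref{eq:kernel}. To
compare energies we must control the unbounded factor $\psi$ in $\psi b$.

At any point, \eqref{eq:frame} gives $b^*b\le L\le2H'$ and $\chi^*\chi\le3H'$.
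With $n=\psi^*\psi$, the Cauchy--Schwarz inequality for the product
$(m^*\psi)\psi$ yields
\begin{equation*}
 \lambda^2n(n-1)+m^*m=b^*b+\lambda(m^*\psi^2+\psi^{*2}m)
 \le b^*b+\tfrac12(\chi^*\chi+m^*m)+2\lambda^2n .
\end{equation*}
Hence $\lambda^2(n^2-3n)\le4H'$, and $(n-2)^2\ge0$ gives
$n\le4+4\lambda^{-2}H'$.

Now apply~\eqref{eq:square} to the family $\{b(x),\chi(x)\}$. Its matrix $\Gamma$
is block diagonal with kernels $2\lambda^2K^2$ and $K^3$, so $\|\Gamma\|\le4$ and
$\int b^*H'b\dd x\le H'^2+4H'$. By~\eqref{eq:cube},
\begin{equation*}
 \widetilde M\le2H'+2\lambda^{-2}\int(\chi^*\chi+b^*nb)\dd x
 \le C\lambda^{-4}(H'+H'^2).
\end{equation*}
An eigenvector of $H'$ with eigenvalue $\mathcal E>0$ is orthogonal to
$\ker\widetilde M$. Therefore $2/15\le C\lambda^{-4}(\mathcal E+\mathcal E^2)$,
so $\mathcal E\ge c\lambda^4$. This proves Theorem~\ref{thm:atoms}.

\paragraph{The Pfaffian interaction from Landau-level mixing.}
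We turn to Theorem~\ref{thm:electrons}; constants may now depend on $N$. The main
part of $v_a$ is a smoothed fourth derivative of a delta function, which fermions
do not feel at first order.

For $j=1,2,3,5$ choose real $h_j\in C_c^\infty(0,1)$ with
$\int h_j(t)t^k\dd t=\delta_{jk}$ for $0\le k\le12$. Let
$w(t)=a^{-3}e^th_2(t/a)$, where $t=|u|^2$ and $u=(z_1-z_2)/\sqrt2$. At relative
angular momentum $m$, the matrix element of $w$ between the relative Landau levels
$0$ and $n$ is
\begin{equation*}
 w_{n,m}=\sqrt{\frac{n!}{m!\,(n+m)!}}\int_0^\infty w(t)\,t^mL_n^m(t)\,e^{-t}\dd t,
 \qquad L_n^m(t)=\sum_{j=0}^n\binom{n+m}{n-j}\frac{(-t)^j}{j!}.
\end{equation*}
Only odd $m$ occur for fermions. The coefficient of $t^k$ in $t^mL_n^m$, times the
square root, is at most $(n+1)^k/k!$ in modulus. The $k$th moment of $we^{-t}$ is
$\delta_{k2}$ for $k\le12$ and at most $Ca^{k-2}$ in modulus otherwise. Uniformly
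in odd $m$, this gives
\begin{equation}\label{eq:elements}
 \big|w_{n,m}+\tfrac12n\sqrt{n+1}\,\delta_{m1}\big|
 \le Ca^{11}(n+1)^{13}e^{a(n+1)} .
\end{equation}

At second order, the energy of an isolated pair is lowered by
\begin{equation*}
 \beta_m=\sum_{n\ge1}\frac{w_{n,m}^2}{n}
 \le\frac1{m!}\int w^2t^me^{-t}\dd t\le Ca^{m-5}.
\end{equation*}
We cancel this shift by a counterterm $w'$, and set
\begin{equation*}
 v_a=\varepsilon w+\varepsilon^2w',\qquad\varepsilon=a^{10},\qquad
 w'(t)=\sum_{m=1,3,5}m!\,\beta_m\,a^{-m-1}e^th_m(t/a).
\end{equation*}
Then $\|w'\|_\infty\le Ca^{-6}$ and $\|v_a\|_\infty\le Ca^7$. The pseudopotentials
$w'_{0,m}$ equal $\beta_m$ for $m=1,3,5$. For $m\ge7$ both are $O(a^2)$, uniformly
in $m$.

Let $W,W'$ be the sums of $w,w'$ over pairs, and let $\mathcal R$ be the inverse
of $\sum_j\cN_j$ on $\ker P_0$, extended by zero. The Schur complement of
$H_a+\varepsilon^2$ on $\ran P_0$ equals
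\begin{equation}\label{eq:schur}
 \varepsilon^2P_0\big(1+\varepsilon^{-1}W+W'-W\mathcal RW\big)P_0+O(a^{21})
\end{equation}
in operator norm. By~\eqref{eq:elements} with $n=0$,
$\varepsilon^{-1}P_0WP_0=O(a)$. In $P_0W\mathcal RWP_0$, the terms with two equal
pairs cancel $P_0W'P_0$ up to $O(a^2)$. A particle can be excited in the
intermediate state only if it belongs to both pairs, so terms with disjoint pairs
vanish.

There remain the pairs that share one particle. Let $X_n$ be $w$ acting on the pair
$(1,2)$, followed by the projection of particle $1$ onto level $n$ and particle $2$
onto level $0$. Let $\tau$ exchange particles $2$ and $3$. By antisymmetry, the
remaining part of $-P_0W\mathcal RWP_0$ has the quadratic form
\begin{equation}\label{eq:three}
 N(N-1)(N-2)\sum_{n\ge1}\frac1n\,\langle X_n\Psi,\tau X_n\Psi\rangle .
\end{equation}
The potential leaves the center of mass of the pair in the LLL, so the $n$
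relative cyclotron quanta all belong to particle $1$ with amplitude $2^{-n/2}$. By
conservation of angular momentum, $X_n$ acts on the relative guiding center as
$2^{-n/2}\sum_mw_{n,m}|m+n\rangle\langle m|$, up to phases. For small $a$, the
factor $2^{-n}$ makes the errors from~\eqref{eq:elements} summable
in~\eqref{eq:three}. At the cost of $O(a^{11})\|\Psi\|^2$, we may keep only $m=1$
and replace $w_{n,1}^2/n$ by $n(n+1)/4$.

Let $r=(z_1+z_2-2z_3)/\sqrt6$, and let $|k,l\rangle=u^kr^l/\sqrt{k!\,l!}$ be the
relative guiding-center states of the triple. Write $\Psi_l$ for the coefficient
of $|1,l\rangle$ in $\Psi$, and set $f_{kl}=\langle k,l|\tau|k,l\rangle$. Since
$\tau$ preserves $k+l$, the sum in~\eqref{eq:three} becomes, with $k=n+1$,
\begin{equation}\label{eq:sum}
 \sum_l\|\Psi_l\|^2\sum_k\frac{k(k-1)}{2^{k+1}}f_{kl}
 =\frac18\sum_l\|\Psi_l\|^2\,g_l''(\tfrac12),\qquad g_l(s)=\sum_kf_{kl}s^k .
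\end{equation}
The exchange acts by $u\mapsto(u+\sqrt3\,r)/2$ and $r\mapsto(\sqrt3\,u-r)/2$. A
linear substitution $A$ of norm less than one has trace $1/\det(1-A)$ on
polynomials. Applying this to $\operatorname{diag}(s,y)\,\tau$ gives
\begin{equation*}
 \sum_{k,l}f_{kl}s^ky^l=\frac1{1-s/2-y(s-1/2)},\qquad\text{so}\qquad
 g_l(s)=\frac{(s-1/2)^l}{(1-s/2)^{l+1}} .
\end{equation*}
Thus $g_l''(1/2)=0$ for every $l\ge3$. Also $\Psi_0=\Psi_1=0$, because three
fermions have relative degree at least $3$. Only $l=2$ survives
in~\eqref{eq:sum}, with the positive coefficient $g_2''(1/2)/8=16/27$.

The antisymmetric state of relative degree $3$ is proportional to $3ur^2-u^3$. Its
weight on $|1,2\rangle$ is $18/24=3/4$. The limit of~\eqref{eq:three} is therefore
the quadratic form of
\begin{equation*}
 6\cdot\frac{16}{27}\cdot\frac34\,H_{\rm MR}=\frac83\,H_{\rm MR}.
\end{equation*}
Hence~\eqref{eq:schur} equals $\varepsilon^2(1+\frac83H_{\rm MR}+O(a))$. In the
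block inverse $\varepsilon^2(H_a+\varepsilon^2)^{-1}$, the block on $\ran P_0$
converges to $(1+\frac83H_{\rm MR})^{-1}$ and the other blocks are $O(a^7)$. This
proves Theorem~\ref{thm:electrons}.

\paragraph{Discussion.}
The Moore--Read state, its quasihole space and its gap can all be realized with
two-body interactions. For spins and atoms the result is exact and uniform in the
size of the system. It rests on the computer-assisted bound~\eqref{eq:ST}, of which
only the positivity of the constant matters.

These results fall short of establishing a Moore--Read \emph{phase}. The
Hamiltonians~\eqref{eq:XY} and~\eqref{eq:2ch} are tuned to be frustration free, and
we have not proved that their gap survives generic local perturbations. We have not
derived the braiding of quasiholes, and the Hall conductance enters only through
St\v reda counting rather than through the index of Ref.~\cite{BSSW}. Finally, the
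convergence in Theorem~\ref{thm:electrons} is not claimed to be uniform in $N$. A
uniform gap for the limit $H_{\rm MR}$ is announced in Ref.~\cite{ST}. Extending it
to a fixed small $a$ would give a gapped Pfaffian liquid of electrons with an
ordinary pair potential.

\end{document}
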